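\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defa}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
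\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\title[Multi-Particle Delocalization at Large Disorder]{Dynamical Delocalization\\ for a Multi-Particle Anderson Model\\ at Arbitrarily Large Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that an interaction can destroy Anderson localization, however strong the disorder. For $N$ distinguishable particles on $\Z^d$, $d\ge 2$, in an i.i.d.\ potential of any strength $\lambda\ge1$, we construct a bounded, translation-invariant $N$-body potential of finite range under which a bound cluster travels at a power-law rate. The number of particles needed is polynomial in $\lambda$, and for large $\lambda$ every smaller system is localized at all energies. For this class of interactions, the large-disorder threshold for multi-particle localization therefore cannot be uniform in $N$.
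\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A single particle on $\Z^d$ in a strong random potential is localized at all energies \cite{AM,Ai}. The theory of multi-particle localization asks whether this survives an interaction. For a fixed number $N$ of particles and an interaction of finite range, localization at large disorder was proved by Chulaevsky and Suhov \cite{CS}, Aizenman and Warzel \cite{AW}, and Klein and Nguyen \cite{KN}. Sabri \cite{Sab} proved it near the spectral edge for quantum graphs, allowing general $N$-body potentials. These proofs proceed by induction on $N$, and their hypotheses become more demanding as $N$ grows.

What they must exclude is a bound cluster that travels although none of its constituents can. Interaction-assisted transport was predicted by Shepelyansky \cite{She} and Imry \cite{Im}, and mobile pairs have been observed numerically in three dimensions \cite{SO}. Whether large clusters remain mobile at every disorder strength is one of the issues in the debate on many-body localization \cite{DHMS,Ra}. To our knowledge, no interaction potential has been proved to destroy complete localization in an i.i.d.\ potential. The known delocalization theorems for Landau Hamiltonians \cite{GKS} and for the Anderson model in $d\ge3$ \cite{OAI} concern one particle, and the latter requires weak disorder.

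In this article we prove that mobile clusters exist at every disorder strength. Let $d\ge2$ and let $(\omega_y)_{y\in\Z^d}$ be i.i.d.\ with law $\mu$. We assume that $\mu$ has a bounded density $\rho$ supported in $[-1,1]$, that $\mu([-1,0])=\frac12$, and that $\rho$ is bounded below by a positive constant near $0$. The uniform law is an example. On $\ell^2((\Z^d)^N)$ consider
\[
H^{(N)}(\omega)=-\Delta+W+U,\qquad W(\bx)=\lambda\sum_{i=1}^N\omega_{x_i},
\]
where $\Delta$ is the adjacency operator of $\Z^{Nd}$ and $U$ is a non-random real function. We write $|\cdot|$ for the sup norm and $\diam\bx=\max_{i,j}|x_i-x_j|$. Let $\cC=\{\bx:\diam\bx\le10\}$ be the set of clustered configurations, and let $K$ be the finite set $\{\bx\in\cC:x_1=0\}$. The motion of a cluster is measured by
\[
\cM_p(T)=\frac2T\int_0^\infty e^{-2t/T}\sum_{\bx\in K}\sum_{\by\in\cC}|\by|^p\;\E\,\big|\langle\delta_{\by},e^{-itH^{(N)}(\omega)}\delta_{\bx}\rangle\big|^2\,\dd t .
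\]

\begin{thm}\label{thm:main}
There is $C_0=C_0(d,\mu)$ with the following property. For every $\lambda\ge1$ there exist $N\le C_0\lambda^{20}$ and a potential $U$ such that
\begin{enumerate}
\item[(1)] $0\le U\le C_0\lambda^{C_0}$, and $U=0$ outside $\cC$;
\item[(2)] $U(x_1+y,\dots,x_N+y)=U(x_1,\dots,x_N)$ for all $y\in\Z^d$;
\item[(3)] there are $T_0<\infty$ and constants $c_p>0$ with
\[
\cM_p(T)\ge c_p\,T^{\frac{p}{30d}-6}\qquad\text{for all }p>0,\ T\ge T_0 .
\]
\end{enumerate}
\end{thm}

Put $U^{(N)}=U$ and $U^{(n)}=0$ for $n<N$. By (1), this family is non-negative, bounded and of finite range in the sense of \cite[Section 2.2]{Sab}.

\begin{coro}\label{cor:main}
If $\lambda\ge\lambda_1(d,\mu)$, then there are $C,c>0$ such that
\[
\E\sup_t\big|\langle\delta_{\by},e^{-itH^{(n)}(\omega)}\delta_{\bx}\rangle\big|\le Ce^{-c|\bx-\by|}\qquad\text{for all }n<N\text{ and all }\bx,\by.
\]
For $N$ particles, on the other hand, strong dynamical localization fails: $\cM_p(T)\to\infty$ for every $p>180d$.
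\end{coro}

For $n=1$ the first bound is the theorem of Aizenman \cite{Ai}. For $1<n<N$ the amplitude is a product of one-particle amplitudes, each of modulus at most $1$, so the bound follows. The second assertion is Theorem~\ref{thm:main}.

Thus, for $N$-body interactions of finite range, a disorder threshold that guarantees localization for up to $N$ particles must grow at least like $N^{1/20}$. Since the wave function is only observed on $\cC$, the theorem also excludes exponential bounds in the Hausdorff distance of \cite{AW}.

We should say what is not claimed. The potential $U$ is designed for the given $\lambda$, and it is not a sum of pair potentials. It is not invariant under all permutations either: the particles are distinguishable, as in \cite{Sab}, and the states that travel describe a fixed number of species of bosons. We prove nothing about pair potentials, identical spinless particles, positive density or continuous spectrum. No exponent has been optimized.

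The proof has three steps. First, $M$ bosons sharing an edge of $\Z^d$ behave like one particle on that edge subdivided into $M$ steps. This particle hops with amplitude at least $\sqrt M$, while its potential changes by at most $2\lambda$ per step. The disorder is then large but slowly varying. Second, we use $U$ to confine several such particles to a graph on which they simulate a charge in a magnetic field. The Hamiltonian is real, and the flux comes from a character of a cyclic group permuting the species. Third, we arrange that at one energy all resonant regions are subcritical percolation clusters. The spectral projection above that energy is then localized and has non-zero index, which forces transport at some other energy.

Several ingredients are borrowed. The percolation picture of a Landau level in a smooth potential goes back to \cite{Tr,CC} and was used rigorously in \cite{CH2}. That a threefold symmetry breaks time reversal within a sector is known from billiards \cite{LSS}. Our wires resemble the gadgets of \cite{KKR}. The index theory is that of \cite{BES,ASS,AG}, and the passage from a non-zero index to transport follows the strategy of \cite{GK,GKS}.

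\section{The Cluster and its Interaction}\label{sec:model}

Let $M$ be a multiple of $6$, large in terms of $d$ and $\mu$, with $1\le\lambda\le M^{1/20}$. Given $\lambda$ we take the smallest such $M$. Put
\[
J=360,\qquad N=JM,\qquad \ell=\lfloor M^{1/10}\rfloor,\qquad \theta=M^{1/5},\qquad \tau=M^{1/3}.
\]
Up to Section~\ref{sec:MSA}, and in the Appendix, $C$ and $c$ are positive constants depending only on $d$ and $\mu$. Note that $\|\Delta\|\le CM$, and that $\lambda\ell/\theta$ and $\theta\ell/\tau$ tend to $0$ as $M\to\infty$.

\subsection{Lumps}
Divide the particles into $J$ \emph{species} of $M$ particles, and the species into $12$ \emph{blocks} of $30$. Let $\sigma$ be the permutation of order three which shifts the species of each block cyclically by ten places. With $\zeta=e^{2\pi i/3}$, let $\cH$ be the space of $f\in\ell^2((\Z^d)^N)$ which are symmetric within each species and satisfy $f\circ\sigma=\zeta f$. Except in the last step of Section~\ref{sec:dyn}, all sets of configurations will be invariant under these permutations, so that their indicators $\chi$ act on $\cH$.

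Let $\Gamma$ be the graph induced by $\Z^d$ on the points with at most one coordinate not divisible by $M$. For $z=My+ke_i\in\Gamma$, $0\le k\le M$, we say that a species forms the \emph{lump} $z$ if $M-k$ of its particles are at $y$ and $k$ are at $y+e_i$. Then $z$ is the sum of their positions. Hence one step of one particle can turn the lump $z$ into the lump $z'$ exactly when $z$ and $z'$ are adjacent in $\Gamma$. If $|k\rangle$ is the normalized sum of the $\binom Mk$ configurations forming the lump $My+ke_i$, then
\begin{equation}\label{eq:amp}
\langle k+1|\Delta|k\rangle=\sqrt{(M-k)(k+1)}\in[\sqrt M,M].
\end{equation}

Up to permutations within species, a configuration in which every species forms a lump is a point $\xi=(z_1,\dots,z_J)$ of the Cartesian product graph $\Gamma^J$. This graph is a discrete version of the multi-particle quantum graph of \cite{Sab}. We identify a subset of $\Gamma^J$ with the corresponding set of configurations. The compression of $\Delta$ to $\ell^2(\Gamma^J)$ is the adjacency operator with the weights \eqref{eq:amp}, and
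\[
W(\xi)=\sum_{j=1}^Jw(z_j),\qquad w(My+ke_i)=\lambda\big((M-k)\omega_y+k\omega_{y+e_i}\big).
\]
We have $|w|\le\lambda M$, and $w$ changes by at most $2\lambda$ along an edge of $\Gamma$.

\subsection{A magnetic lattice in configuration space}
Let $\F=\Z^2\times\{0\}\subset\Z^d$. The lines of $\Gamma\cap\F$ divide $\F$ into square \emph{faces} of side $M$. For $u\in\F$, let $r(u)$ be the distance from $u$ to $\Gamma\cap\F$. Let $\pi(u)\in\Gamma\cap\F$ be the radial projection of $u$ from the center of its face to the boundary of that face, rounded to a nearest lattice point. We break ties periodically and send the center to a corner. If $u,v$ are neighbours, then the distance in $\Gamma\cap\F$ between $\pi(u)$ and $\pi(v)$ is at most $2M$, and it is at most $C$ if $r(u)\le M/3$.

Let $\tilde\F$ be the graph with vertices $(u,\nu)\in\F\times\Z_3$ in which $(u,\nu)$ is joined to $(u+e_1,\nu)$ and to $(u+e_2,\nu+u_1)$. We call $u$ the \emph{base} of the vertex $(u,\nu)$ and of these two edges. The group $\Z_3\times(2\Z)^2$ acts on $\tilde\F$ by $(u,\nu)\mapsto(u+My,\nu+\nu')$. The group $\Z_3\times\Z^d$ acts on $\Gamma^J$ by powers of $\sigma$ and by adding $My$ to every coordinate.

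\begin{lem}\label{lem:embed}
There is a set $\cA_0\subset(\Gamma\cap\F)^J$ with the following properties.
\begin{enumerate}
\item[1)] The graph induced on $\cA_0$ is obtained from $\tilde\F$ by replacing each edge with a path of length at least $2$, called a \emph{wire}. This identification commutes with $\Z_3\times(2\Z)^2$.
\item[2)] If $y\in\Z^d\setminus((2\Z)^2\times\{0\})$, then $\cA_0+My$ neither meets $\cA_0$ nor is adjacent to it.
\item[3)] For $\xi\in\cA_0$, let $b(\xi)$ be its base if $\xi$ is a vertex of $\tilde\F$, and the base of its wire otherwise. Every coordinate of $\xi$ is within distance $3M$ of $\pi(b(\xi))$ in $\Gamma$, and every wire has length at most $CM$. Both bounds improve to $C\ell$ if the base $u$ satisfies $r(u)\le M/3$.
\end{enumerate}
\end{lem}
\begin{proof}
See the Appendix (Section~\ref{sec:app}).
\end{proof}

Let $\cA$ be the union of the translates $\cA_0+My$, $y\in\Z^d$, which we call \emph{copies}. By 3), all particles of $\xi\in\cA_0$ lie within distance $5$ of $b(\xi)/M$, so $\cA\subset\cC$. Adjacent points of $\cA_0$ have equal or adjacent bases.

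On functions $f(u,\nu)=\zeta^\nu\psi(u)$, the adjacency operator of $\tilde\F$ acts as Harper's operator with flux $\frac13$,
\[
(\mathsf h\psi)(u)=\psi(u+e_1)+\psi(u-e_1)+\zeta^{u_1}\psi(u+e_2)+\zeta^{-u_1}\psi(u-e_2).
\]
Its spectrum is $\{E:|E^3-6E|\le4\}$, so $1$ lies in the gap $(\sqrt3-1,2)$. Put $h=\tau(1-\mathsf h)$. We use the following classical fact: the projection $P_h=1_{(0,\infty)}(h)$ has Chern number $\pm1$ \cite{TKNN}. Equivalently \cite{BES}, if
\begin{equation}\label{eq:flux}
V_0(u)=\frac{u_1+iu_2-\frac{1+i}2}{\big|u_1+iu_2-\frac{1+i}2\big|},
\end{equation}
then $P_hV_0P_h$ has Fredholm index $\pm1$ on the range of $P_h$.

The next lemma says that suitable energies on the wires reproduce $h$, although the weights \eqref{eq:amp} are far from constant. We write $\chi_{\cA_0}\cH=\ell^2(\F)\oplus\cH'$, where $\cH'$ consists of the functions supported on interior points of wires.

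\begin{lem}\label{lem:wire}
There is a function $U_0:\cA\to\R$, invariant under $\Z_3\times\Z^d$, with $|U_0|\le CM^2$, such that $A_0=\chi_{\cA}(-\Delta+U_0)\chi_{\cA}$ has the following properties on $\chi_{\cA_0}\cH$.
\begin{enumerate}
\item[1)] $A_0=\mathcal T^*(h\oplus B)\mathcal T$ with $\mathcal T(f,f')=(f,f'-\mathcal Ef)$. Here $B\ge M^{-C}$ is a direct sum over wires, $\mathcal E$ is bounded, and on each wire $\mathcal Ef$ depends only on the values of $f$ at the two ends.
\item[2)] $\|A_0^{-1}\|\le M^{C}$.
\item[3)] Let $\cG\subset\{\xi\in\cA_0:r(b(\xi))\le M/3\}$, and let $\varrho:\F\to\R$ be bounded and change by at most $1$ along edges. Then
\[
\big\|e^{c\varrho\circ b}\chi_{\cG}A_0^{-1}\chi_{\cG}e^{-c\varrho\circ b}\big\|\le C\ell/\tau .
\]
\end{enumerate}
\end{lem}
\begin{proof}
See the Appendix (Section~\ref{sec:app}).
\end{proof}

\subsection{The interaction}
Colour the faces positive and negative like a chessboard. Let $S(u)=\pm10J\lambda\,r(u)$, with the sign of the face of $u$. Define $S(\xi)=S(b(\xi))$ on $\cA_0$ and extend it to $\cA$ by translation. Our interaction is
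\begin{equation}\label{eq:U}
U=(g+U_0+S)\,\chi_{\cA},
\end{equation}
where $g$ is a power of $M$ to be fixed in Corollary~\ref{cor:zero}. With $\Theta=M^3$ we have $\|\Delta\|+\|W\|+\|U_0\|+\|S\|\le\Theta$, and we always take $g\ge10\Theta$. Thus $U$ satisfies (1) and (2) of Theorem~\ref{thm:main}.

We place $H^{(N)}-g$ in a family of operators on $\cH$,
\[
A=A_{s,g}=-\Delta+sW+(U_0+sS)\chi_{\cA}-g\chi_{\cA^c},\qquad A_{1,g}=H^{(N)}-g .
\]
We also allow $g=\infty$, which means $A=A_0+s(W+S)$ on $\chi_{\cA}\cH$. Resolvents and spectral projections of this operator are extended by zero to $\cH$. By Lemma~\ref{lem:wire}, there is $s_0=M^{-C}$ such that $A_{s,\infty}$ is invertible for $0\le s\le s_0$ and all $\omega\in[-1,1]^{\Z^d}$. Unless stated otherwise, $s\in[s_0,1]$.

Finally, we shall replace $\Z^d$ by $\LL_n=\Z^2\times(\Z/n\Z)^{d-2}$, $3\le n\le\infty$, with i.i.d.\ variables $(\omega_y)_{y\in\LL_n}$ and the quotient of the sup metric. Here $\LL_\infty=\Z^d$. Each copy of $\cA_0$ lies over a plane, so all definitions carry over. For $n<\infty$ there are $4n^{d-2}$ copies. If $d=2$, the parameter $n$ plays no role.

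\section{Finite-volume Operators and Wegner Estimates}\label{sec:fv}

The estimates of this section are uniform in $n$, $s$ and $g$. Distances between sets of configurations are graph distances in $\LL_n^N$. For a set $D$ of configurations, let $A_D$ be the restriction of $A$ to $\chi_D\cH$ and $G_D(z)=(A_D-z)^{-1}$. We omit $D$ when it is the whole space.

\subsection{Resolvent identities}
Let $G^c_D=G_{D\setminus\cA}$, extended by zero, so that $G_D^c=0$ if $g=\infty$. Put $R_D(z)=(1+G_D^c(z)\Delta)\chi_{\cA\cap D}$. For $\Re z\ge-2\Theta$, the Neumann series around $-(g+z)$ shows that $G^c_D$ is analytic and that
\begin{equation}\label{eq:R}
\|G^c_D(z)\|\le 2/g,\qquad \|\chi_IR_D(z)\chi_{I'}\|\le2\cdot8^{-\dist(I,I')}
\end{equation}
for all sets $I,I'$. The resolvent equation restricted to $D\setminus\cA$, and its adjoint, give
\begin{equation}\label{eq:schur}
G_D(z)=G_D^c(z)+R_D(z)G_D(z)=G^c_D(z)+G_D(z)R_D(\bar z)^* .
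\end{equation}
Similarly, an eigenvector of $A_D$ with eigenvalue $E\ge-2\Theta$ satisfies $\psi=R_D(E)\psi$. Comparing the resolvents for $g<\infty$ and $g=\infty$, we obtain
\begin{equation}\label{eq:ginf}
(G_{D,g}-G_{D,\infty})\chi_{\cA}=(1+G_{D,\infty}\Delta)\,G_{D,g}^c\,\Delta\,\chi_{\cA}G_{D,g}\chi_{\cA}.
\end{equation}
Conjugating with $e^{c\dist(\cdot,I)/M}$ changes $\Delta$ by at most $\frac12$ in norm. This yields the Combes--Thomas estimate
\begin{equation}\label{eq:CT}
\|\chi_IG_D(z)\chi_{I'}\|\le2e^{-c\dist(I,I')/M}\qquad\text{if }\dist(z,\operatorname{spec}A_D)\ge1 .
\end{equation}

\begin{defa}
For $y\in\LL_n$ put $\Lambda_L(y)=\{\bx:|x_i-y|\le L\text{ for all }i\}$ and $\bC_L(y)=\cA\cap\Lambda_L(y)$. For integers $L\ge M$ let
\[
\cY_L(y;z)=[\Delta,\chi_{\Lambda_{2L}(y)}]\,G_{\Lambda_{4L}(y)}(z)\,\chi_{\bC_L(y)},\qquad Y_L(y;z)=\|\cY_L(y;z)\|,
\]
\[
m_L(E)=\sup_{\eta\ne0}\E\,Y_L(0;E+i\eta)^{1/10}.
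\]
We omit $y$ when $y=0$.
\end{defa}

The variable $Y_L(y;z)$ depends only on the $\omega_{y'}$ with $|y'-y|\le4L$. Its law does not depend on $y$, nor on $n$ when $n>8L+1$. With $\partial_L=\Lambda_{2L+1}\setminus\Lambda_{2L-1}$ we have
\begin{equation}\label{eq:Ybound}
Y_L(z)\le\|\Delta\|\,\|\chi_{\partial_L}G_{\Lambda_{4L}}(z)\chi_{\bC_L}\|\le\|\Delta\|\,\|G_{\Lambda_{4L}}(z)\| .
\end{equation}

\begin{lem}\label{lem:GRE}
If $D\supset\Lambda_{4L}(y)$, then
\begin{equation}\label{eq:GRE}
G_D(z)\chi_{\bC_L(y)}=\chi_{\Lambda_{2L}(y)}G_{\Lambda_{4L}(y)}(z)\chi_{\bC_L(y)}+G_D(z)\cY_L(y;z).
\end{equation}
If also $D\supset\Lambda_{4L}(y')$ and $|y-y'|>8L$, then
\begin{equation}\label{eq:GRI}
\|\chi_{\bC_L(y')}G_D(z)\chi_{\bC_L(y)}\|\le Y_L(y';\bar z)\,\|G_D(z)\|\,Y_L(y;z).
\end{equation}
\end{lem}
\begin{proof}
Apply $A_D-z$ to the first term on the right of \eqref{eq:GRE}. The result is $\chi_{\bC_L(y)}-\cY_L(y;z)$, multiplied by $\chi_{\cA}$ if $g=\infty$. This proves \eqref{eq:GRE}. Now use \eqref{eq:GRE} at $(y,z)$, and its adjoint at $(y',\bar z)$. Since the sets $\Lambda_{2L+1}(y)$ and $\Lambda_{2L+1}(y')$ are disjoint, only the term $\cY_L(y';\bar z)^*G_D(z)\cY_L(y;z)$ remains.
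\end{proof}

\subsection{Wegner estimates}
The space $\chi_{\cA}\cH$ has an orthonormal basis with one vector $e$ for each $\sigma$-orbit in $\cA\subset\Gamma^J$. By Lemma~\ref{lem:embed}, at most $CM^3L^d$ of these vectors are supported in $\Lambda_L$. It matters that this number is polynomial in $M$, although the number of configurations is exponential.

\begin{lem}\label{lem:wegner}
Let $z,z'$ be non-real, with real parts in $[0,\Theta+1]$, and let $L\ge M$. Then
\begin{gather}
\E\|G_{\Lambda_L}(z)\|^{1/2}\le M^CL^d,\qquad \E\|G(z)e\|^2\le M^C/|\Im z|,\label{eq:W}\\
\big|\E\,Y_L(z)^{1/10}-\E\,Y_L(z')^{1/10}\big|\le M^CL^d\,|z-z'|^{1/10}.\label{eq:cont}
\end{gather}
Moreover, a given $E\ge0$ is almost surely not an eigenvalue of $A$.
\end{lem}
\begin{proof}
We use spectral averaging \cite[Section 4]{CH1}: if $H$ is self-adjoint, $\|e\|=1$, and $B$ is bounded with $B\ge\kappa|e\rangle\langle e|$, $\kappa>0$, then for every interval $I$,
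\[
\int\langle e,1_I(H+vB)e\rangle\,\rho(v)\,\dd v\le\|\rho\|_\infty|I|/\kappa .
\]
The variable $\omega_y$ enters $A_D$ through $s\lambda\omega_yN_y$, where $N_y\ge0$ counts the particles at $y$. Each basis vector $e$ is an eigenvector of some $N_y$ with eigenvalue at least $1$. Hence $\E\langle e,1_I(A_D)e\rangle\le\|\rho\|_\infty|I|/s_0$ whenever $e$ is supported in $D$. This gives the second bound in \eqref{eq:W}.

By \eqref{eq:R}, an eigenvector with eigenvalue $E\ge-1$ satisfies $\|\psi\|\le2\|\chi_{\cA}\psi\|$. The last assertion follows. Also, for $I\subset[-1,\infty)$,
\[
\E\tr1_I(A_{\Lambda_L})\le4\sum_e\E\langle e,1_I(A_{\Lambda_L})e\rangle\le M^CL^d|I| .
\]
So $\|G_{\Lambda_L}(z)\|>v\ge1$ has probability at most $M^CL^d/v$, which gives the first bound in \eqref{eq:W}. Finally,
\[
|Y_L(z)-Y_L(z')|\le\|\Delta\|\,|z-z'|\,\|G_{\Lambda_{4L}}(z)\|\,\|G_{\Lambda_{4L}}(z')\|,
\]
and \eqref{eq:cont} follows from \eqref{eq:W} and the Cauchy--Schwarz inequality.
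\end{proof}

\section{Initial Length Scale Estimate}\label{sec:ILS}

On $\cA_0$, the potential $W+S$ is approximated by
\[
\Phi(u)=S(u)+Jw(\pi(u)),\qquad u\in\F .
\]
Indeed, the properties of $\pi$ and Lemma~\ref{lem:embed} give, for $r(u)\le M/3$,
\begin{equation}\label{eq:Phi}
|\Phi(u)-\Phi(v)|\le C\lambda\ \text{ if }v\sim u,\qquad |(W+S)(\xi)-\Phi(u)|\le C\lambda\ell\ \text{ if }b(\xi)=u .
\end{equation}
Since $|Jw|\le J\lambda M$, we also have
\begin{equation}\label{eq:center}
r(u)>M/5\ \Longrightarrow\ |\Phi(u)|>\theta\text{ and }\Phi(u)\text{ has the sign of the face of }u .
\end{equation}
Let $\cZ=\{u\in\F:|\Phi(u)|>\theta/2\}$. This set typically contains most of $\F$, but its nearest-neighbour components are finite.

\begin{lem}\label{lem:perc}
There is an integer $a=a(d,\mu)\ge1$ such that, for $L\ge M^a$, the probability that a component of $\cZ$ meeting $\{|u|\le2LM\}$ has diameter greater than $LM/4$ is at most $CL^2\exp(-cL/M^a)$.
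\end{lem}
\begin{proof}
By \eqref{eq:Phi} and \eqref{eq:center}, $\Phi$ has constant sign on each component. We treat the positive components. For the negative ones, exchange the two colours and replace $\omega$ by $-\omega$.

Every corner $My$ belongs to two negative faces. Let $I_y$ be the diagonal segment through $My$ which joins their centers. These segments cut the plane into tilted squares, one around each positive face, and a nearest-neighbour path can only cross a segment at a lattice point of it. At the endpoints of $I_y$ we have $\Phi<0$. At its other lattice points $\pi(u)=My$ and $S(u)\le0$, so $\Phi(u)\le J\lambda M\omega_y$.

Hence a positive component can meet $I_y$ only if $\omega_y>\theta/(2J\lambda M)$, which implies $\omega_y>1/M$. Regard the positive faces as the sites of a square lattice, and the corners $y$ as its bonds. Call $y$ open if $\omega_y>1/M$. This is Bernoulli bond percolation with parameter $q\le\frac12-c/M$, and the tilted squares met by a positive component belong to one open cluster.

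By a theorem of Kesten \cite{Ke} (see also \cite[Section 11.8]{Gr}), the mean cluster size of bond percolation on $\Z^2$ is at most $C(\frac12-q)^{-a}$ for $q<\frac12$, where $a$ is an absolute constant. We may take $a$ to be an integer. Therefore, for some $k\le CM^a$, the expected number of sites at sup distance $k$ which are connected to the origin is at most $\frac12$. By Hammersley's inequality \cite[Chapter 6]{Gr}, the cluster of the origin then reaches distance $jk$ with probability at most $2^{-j}$. A union bound over $CL^2$ starting sites completes the proof.
\end{proof}

\begin{thm}[ILS estimate]\label{thm:ILS}
Let $L_0=M^{a+2}$. For all $s\in[s_0,1]$, $g\in[10\Theta,\infty]$ and $n>8L_0+1$,
\[
m_{L_0}(0)\le\exp(-M^{1/20})+M^Cg^{-1/10}.
\]
\end{thm}
\begin{proof}
We may take $n=\infty$. Write $L=L_0$, $\Lambda=\Lambda_{4L}$ and $z=i\eta$. By \eqref{eq:R}, \eqref{eq:ginf} and \eqref{eq:W}, passing from $g$ to $\infty$ changes $\E Y_L(z)^{1/10}$ by at most $M^Cg^{-1/10}$. So let $g=\infty$. If $|\eta|\ge1$, then \eqref{eq:CT} and \eqref{eq:Ybound} give $Y_L(z)\le CMe^{-cL/M}$, which suffices. Assume from now on that $|\eta|<1$.

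The operator $G_\Lambda$ is a direct sum over the copies of $\cA_0$. Those meeting $\bC_L$ are of the form $\cA_0+My$ with $y_1,y_2\in\{0,1\}$ and $|y|\le L$. Let $\Omega_0$ be the event that for none of these $y$ the shifted field $\omega_{\cdot+y}$ has a large component as in Lemma~\ref{lem:perc}. Then $\mathbb P(\Omega_0^c)\le e^{-cM^2}$. Fix $\omega\in\Omega_0$. We treat $\cA_0$; the other copies are handled in the same way.

\emph{A barrier.} Let $D\subset\F$ be the union of the square $\{|u|\le(L+10)M\}$ and the components of $\cZ$ which meet it. Then $D\subset\{|u|\le(\frac54L+10)M\}$. Let $\partial D$ be the set of endpoints of edges leaving $D$. Each such edge has an endpoint outside $\cZ$. Put $\varrho(u)=\min(\dist(u,\partial D),3\ell)$, using the graph distance of $\F$, and
\[
\cG_j=\{\xi\in\cA_0:\varrho(b(\xi))\le j\ell\},\qquad j=0,1,2 .
\]
By \eqref{eq:center} and \eqref{eq:Phi}, on $\cG_2$ we have $r\circ b\le M/3$ and $|W+S|\le\theta/2+C\lambda\ell\le\theta$. Moreover $\cG_2\subset\Lambda_{2L-1}\setminus\bC_L$.

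\emph{Decay inside the barrier.} Let $G_0=\chi_{\cG_2}A_0^{-1}\chi_{\cG_2}$ and $v=(s(W+S)-z)\chi_{\cG_2}$. By Lemma~\ref{lem:wire}, the operator $vG_0$ has norm at most $C\theta\ell/\tau\le\frac12$, with or without conjugation by $e^{c\varrho\circ b}$. Given $f$ supported in $\cG_0$, put
\[
\varphi=A_0^{-1}(1+vG_0)^{-1}f .
\]
Then $(A-z)\varphi=f$ on $\cG_2$, and $\|e^{c\varrho\circ b}\chi_{\cG_2}\varphi\|\le\|f\|$. It follows that
\[
G_\Lambda(z)f=\chi_{\cG_1}\varphi-G_\Lambda(z)[A,\chi_{\cG_1}]\varphi .
\]
The commutator only involves points where $\varrho\circ b\in\{\ell,\ell+1\}$. Since $\cG_1$ does not meet $\bC_L$, we obtain
\[
\|\chi_{\bC_L}G_\Lambda(z)\chi_{\cG_0}\|\le\|\Delta\|\,e^{-c\ell}\,\|G_\Lambda(z)\| .
\]
Replacing $z$ by $\bar z$ and taking adjoints gives the same bound for $\chi_{\cG_0}G_\Lambda(z)\chi_{\bC_L}$.

\emph{Conclusion.} Let $\psi$ be the indicator of $\{\xi\in\cA_0:b(\xi)\in D\}$. On $\cA_0$ it equals $1$ on $\bC_L$ and $0$ on $\partial_L$, and $[\psi,A]=[\psi,A]\chi_{\cG_0}$. Thus, on this copy,
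\[
\chi_{\partial_L}G_\Lambda\chi_{\bC_L}=\chi_{\partial_L}G_\Lambda[\psi,A]\,\chi_{\cG_0}G_\Lambda\chi_{\bC_L}.
\]
By \eqref{eq:Ybound}, $Y_L(z)\le\|\Delta\|^3e^{-c\ell}\|G_\Lambda(z)\|^2$ on $\Omega_0$. On $\Omega_0^c$ we use the last bound in \eqref{eq:Ybound} and the Cauchy--Schwarz inequality. With \eqref{eq:W} this gives
\[
\E Y_L(z)^{1/10}\le M^CL^d\big(e^{-c\ell}+\mathbb P(\Omega_0^c)^{1/2}\big)\le\exp(-M^{1/20}).\qedhere
\]
\end{proof}

\section{Multiscale Analysis}\label{sec:MSA}

Because $\cA$ contains only clustered configurations, no induction on the number of particles is needed.

\begin{thm}\label{thm:MSA}
There is $Q=M^C$, independent of $n,s,g$, with the following property. If $E\in[0,\Theta+1]$ and
\begin{equation}\label{eq:crit}
m_L(E)<Q^{-1}L^{-2d}
\end{equation}
for some $L\ge M$, then $m_{12^kL}(E)\le2^{-(3/2)^k}$ for all $k\ge0$.
\end{thm}
\begin{proof}
Let $L\ge M$ be arbitrary, $\Re z=E$, and $G'=G_{\Lambda_{48L}}(z)$. Let $\cA'$ be the set of points of $\cA$ within distance $L$ of $\partial_{12L}$. By \eqref{eq:schur} and \eqref{eq:R},
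\[
\|\chi_{\partial_{12L}}G'\chi_{\bC_{12L}}\|\le2\|\chi_{\cA'}G'\chi_{\bC_{12L}}\|+2\cdot8^{-L}\|G'\| .
\]
Configurations in $\cA$ have diameter at most $10$. We can therefore cover $\bC_{12L}$ by at most $C$ sets $\bC_L(y)$ with $|y|\le13L$, and $\cA'$ by at most $C$ sets $\bC_L(y')$ with $22L\le|y'|\le27L$. By \eqref{eq:Ybound} and \eqref{eq:GRI},
\[
Y_{12L}(z)\le CM\,\|G'\|\Big(\sum_{y,y'}Y_L(y';\bar z)Y_L(y;z)+8^{-L}\Big).
\]
The two factors $Y',Y$ in each term are independent. H\"older's inequality gives
\begin{gather*}
\E\,(Y'Y\|G'\|)^{1/10}\le\big(\E\, Y'^{1/8}\;\E\, Y^{1/8}\big)^{4/5}\big(\E\|G'\|^{1/2}\big)^{1/5},\\
\E\, Y^{1/8}\le\big(\E\, Y^{1/10}\big)^{15/16}\big(\E\, Y^{1/2}\big)^{1/16},
\end{gather*}
and the same for $Y'$. Since $2\cdot\frac45\cdot\frac{15}{16}=\frac32$, the bounds \eqref{eq:Ybound} and \eqref{eq:W} yield
\[
m_{12L}(E)\le M^CL^d\big(m_L(E)^{3/2}+8^{-L/10}\big).
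\]

Now let $L$ satisfy \eqref{eq:crit}. Put $L^{(k)}=12^kL$ and $\beta_k=m_{L^{(k)}}(E)+8^{-L^{(k)}/15}$. Then $\beta_{k+1}\le Q_1(L^{(k)})^d\beta_k^{3/2}$ for some $Q_1=M^C$. The numbers $\tilde\beta_k=\big(12^{2d}Q_1(L^{(k)})^d\big)^2\beta_k$ therefore satisfy $\tilde\beta_{k+1}\le\tilde\beta_k^{3/2}$. If $Q\ge4(12^{2d}Q_1)^2$ and $M$ is large, then $\tilde\beta_0\le\frac12$, and the claim follows.
\end{proof}

Combining this with Theorem~\ref{thm:ILS}, we obtain the following.

\begin{coro}\label{cor:zero}
There is $g_0=M^C\ge10\Theta$ such that \eqref{eq:crit} holds with $E=0$ and $L=L_0$, for all $s\in[s_0,1]$, $g\in[g_0,\infty]$ and $n>8L_0+1$.
\end{coro}

We take $g=g_0$ in \eqref{eq:U}. This completes the definition of $U$.

\section{The Index and a Critical Energy}\label{sec:index}

From now on $M$ is fixed, and constants may depend on it. In the next three lemmas $n<\infty$, and constants may also depend on $n$.

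Let $X(\bx)\in\Z^2$ be the integer part of the first two components of $\frac1N\sum_ix_i$. For $a\in\Z^2$, let $\chi_a$ be the indicator of $\{X=a\}$. One step of a particle changes $X$ by at most $1$, and $\chi_a\chi_{\cA}$ has finite rank, independent of $a$. Put
\[
P=P(E,s,g)=1_{(E,\infty)}(A),\qquad \Pi=1_{[-\Theta,\Theta]}(A),\qquad E\in[0,\Theta+1].
\]
The spectrum of $A$ lies in $[-\Theta,\Theta]\cup[-g-\Theta,-g+\Theta]$, so $P=P\Pi$. We write $\|\cdot\|_2$ and $\|\cdot\|_3$ for Schatten norms.

\begin{lem}\label{lem:proj}
We have $\|\Pi\chi_a\|_2\le C$ for all parameters and all $\omega$. If \eqref{eq:crit} holds at scale $L$, then
\[
\E\|\chi_aP\chi_0\|\le C_L\exp(-c_L|a|^\kappa),\qquad\kappa=\frac{\log(3/2)}{\log12},
\]
where the constants do not depend on $E,s,g$.
\end{lem}
\begin{proof}
Since $G^c$ is analytic for $\Re z\ge-2\Theta$, \eqref{eq:schur} gives
\begin{equation}\label{eq:contour}
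\Pi=-\frac1{2\pi i}\oint_{|z|=2\Theta}G(z)R(\bar z)^*\,\dd z .
\end{equation}
We have $R^*=\chi_{\cA}R^*$, and $\|\chi_{a'}R^*\chi_a\|\le2\cdot8^{-|a-a'|}$ by \eqref{eq:R}. Hence $\|R^*\chi_a\|_2\le C$, which proves the first claim.

Almost surely $E$ is not an eigenvalue. Then \eqref{eq:contour} also holds for $P$, as a strong principal value, if we integrate over the rectangle with corners $E\pm i$ and $2\Theta\pm i$. By the decay of $R^*$ and stationarity, it suffices to bound the integral of $\E\|\chi_aG(z)\chi_{\cA}\chi_0\|$ over this rectangle for large $|a|$. On three of its sides, \eqref{eq:CT} gives exponential decay.

On the fourth side $z=E+i\eta$. Take the largest $k$ for which $L'=12^kL$ satisfies $2L'<|a|$. For large $|a|$, the set $\cA\cap\{X=0\}$ is contained in $\bC_{L'}$, while $\{X=a\}$ does not meet $\Lambda_{2L'}$. By \eqref{eq:GRE},
\[
\|\chi_aG(z)\chi_{\cA}\chi_0\|\le|\eta|^{-1}\min(1,Y_{L'}(z))\le|\eta|^{-1}Y_{L'}(z)^{1/10}.
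\]
By Theorem~\ref{thm:MSA}, the expectation is at most $\varepsilon/|\eta|$, where $\varepsilon=2^{-(3/2)^k}\le\exp(-c_L|a|^\kappa)$. By \eqref{eq:W}, it is also at most $C|\eta|^{-1/2}$. It is therefore at most $C\varepsilon^{1/3}|\eta|^{-2/3}$, which is integrable on $[-1,1]$.
\end{proof}

Let $V$ be multiplication by $V_0(X(\bx))$, with $V_0$ as in \eqref{eq:flux}. We use the following theorem of Avron, Seiler and Simon \cite{ASS}. If $P$ is an orthogonal projection, $V$ is unitary and $\|P-VPV^*\|_3<\infty$, then $PVP$ is Fredholm on the range of $P$, and its index equals $\tr(P-VPV^*)^3$ up to a universal sign. We denote this index by $\Ind P$.

\begin{lem}\label{lem:const}
Let $\mathcal S$ be a connected set of parameters $(E,s,g)$. Suppose that each of its points has a neighbourhood in $\mathcal S$ on which \eqref{eq:crit} holds with a common scale $L$. Then there is an integer $\nu$ such that, for each point of $\mathcal S$, $\Ind P=\nu$ almost surely.
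\end{lem}
\begin{proof}
We follow \cite{AG}. Let $F$ be one of the projections $P$, or the difference of two of them. Split $F-VFV^*$ into its diagonals
\[
\sum_{a'}\big(1-V_0(a'+a)\overline{V_0(a')}\big)\chi_{a'+a}F\chi_{a'},\qquad a\in\Z^2 .
\]
We have $\sum_{a'}|V_0(a'+a)-V_0(a')|^3\le C|a|^3$. By Lemma~\ref{lem:proj}, also
\[
\|\chi_aF\chi_0\|_3^3\le\|\chi_aF\chi_0\|\,\|F\chi_0\|_2^2\le C\|\chi_aF\chi_0\| .
\]
Minkowski's inequality and stationarity thus give
\begin{equation}\label{eq:S3}
\big(\E\|F-VFV^*\|_3^3\big)^{1/3}\le C\sum_{a}|a|\,\big(\E\|\chi_aF\chi_0\|\big)^{1/3}.
\end{equation}
In particular, $\Ind P$ is defined almost surely. A shift of $\omega$ in the first two directions amounts to replacing $V$ by a translate $V'$. Since $V-V'\to0$ as $|X|\to\infty$ and each $P\chi_a$ is compact, $P(V-V')P$ is compact. So $\Ind P$ is shift invariant, and by ergodicity it is almost surely equal to its mean.

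It remains to show that this mean is continuous on $\mathcal S$. By \eqref{eq:schur} and \eqref{eq:ginf}, the resolvent $G(z)$ on $|z|=2\Theta$ is norm continuous in $(s,g)$, including at $g=\infty$. Hence so are $\Pi$ and $\tilde A=A\Pi-\Theta(1-\Pi)$, and we have $P=1_{(E,\infty)}(\tilde A)$. Take a sequence of parameters converging to $(E,s,g)$. Almost surely $E$ is not an eigenvalue of the limit operator, so $P_k\to P$ strongly. Since $\Pi\chi_0$ is compact,
\[
(P_k-P)\chi_0=P_k(\Pi_k-\Pi)\chi_0+(P_k-P)\Pi\chi_0\longrightarrow0
\]
in norm. By Lemma~\ref{lem:proj} and dominated convergence, the right side of \eqref{eq:S3} tends to $0$ for $F=P_k-P$. H\"older's inequality then gives $\E\tr(P_k-VP_kV^*)^3\to\E\tr(P-VPV^*)^3$.
\end{proof}

\begin{lem}\label{lem:nonzero}
If $n>8L_0+1$, then $\Ind P(0,1,g_0)=\pm4n^{d-2}$ almost surely.
\end{lem}
\begin{proof}
By Corollary~\ref{cor:zero} and Lemma~\ref{lem:const}, it suffices to compute $\Ind P(0,s_0,\infty)$. We deform $A_{s_0,\infty}$ in two stages. First we decrease $s$ to $0$ and reach $A_0$. Then, on each copy, we multiply $\mathcal E$ in Lemma~\ref{lem:wire} by a number decreasing from $1$ to $0$, and reach $h\oplus B$.

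This is a norm continuous path of invertible self-adjoint operators on $\chi_{\cA}\cH$. They have finite range in $X$, so they commute with $V$ modulo compact operators. Their positive spectral projections are therefore norm continuous and commute with $V$ modulo compact operators, and the index is constant along the path.

At the end of the path the projection is $P_h\oplus1$ on each copy, and the summand $1$ has index $0$. At the vertices with base $u$ we have $X=u/M+O(1)$, so $V-V_0(u)\to0$ as $|u|\to\infty$. Each of the $4n^{d-2}$ copies thus contributes the index of $P_hV_0P_h$.
\end{proof}

\begin{thm}\label{thm:critical}
Let $n=\infty$, $s=1$ and $g=g_0$. There is $E_c\in[0,\Theta+1]$ such that
\[
m_L(E_c)\ge Q^{-1}L^{-2d}\qquad\text{for all }L\ge M .
\]
\end{thm}
\begin{proof}
Otherwise every $E\in[0,\Theta+1]$ satisfies \eqref{eq:crit} at some scale. By \eqref{eq:cont}, each $m_L$ is continuous. So $[0,\Theta+1]$ is covered by finitely many relatively open sets, on each of which \eqref{eq:crit} holds at a fixed scale. Choose a finite $n$ with $n>8L+1$ for all these scales and for $L=L_0$. The same inequalities then hold on $\LL_n$. By Lemma~\ref{lem:const}, the projections $P(0,1,g_0)$ and $P(\Theta+1,1,g_0)=0$ on $\LL_n$ have the same index. This contradicts Lemma~\ref{lem:nonzero}.
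\end{proof}

\section{Dynamical Delocalization}\label{sec:dyn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only (3) remains to be proved. We work on $\Z^d$ with $A=H^{(N)}-g_0$. Let $T$ be large and $L=\lfloor c_1T^{1/(30d)}\rfloor$, where $c_1>0$ is small. By \eqref{eq:cont}, the function $\eta\mapsto\E Y_L(E_c+i\eta)^{1/10}$ varies by at most $\frac14Q^{-1}L^{-2d}$ on $0<|\eta|\le2/T$. By Theorem~\ref{thm:critical} and Jensen's inequality, there is therefore $z=E_c+i\eta$ with
\begin{equation}\label{eq:lower}
|\eta|\ge2/T,\qquad \E\,Y_L(z)^2\ge cL^{-40d}.
\end{equation}

We now bound $Y_L(z)$ from above. With $\Lambda=\Lambda_{4L}$, the resolvent equation reads
\[
G_\Lambda\chi_{\bC_L}=\chi_\Lambda G\chi_{\bC_L}-G_\Lambda\chi_\Lambda\Delta\chi_{\Lambda^c}G\chi_{\bC_L}.
\]
Together with \eqref{eq:Ybound}, this gives $Y_L(z)\le CT\|\chi_{\Lambda_{2L-1}^c}G(z)\chi_{\bC_L}\|$. Put $O=\cA\setminus\Lambda_{3L/2}$. By \eqref{eq:schur} and \eqref{eq:R},
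\begin{equation}\label{eq:upper}
Y_L(z)\le CT\,\|\chi_OG(z)\chi_{\bC_L}\|+CT^2\,8^{-L/2}.
\end{equation}
Write $G(z)=\pm i\int_0^\infty e^{\pm it(z-A)}\,\dd t$, with the sign of $\eta$. The Cauchy--Schwarz inequality gives
\[
\|\chi_OG(z)\chi_{\bC_L}\|^2\le\frac T2\int_0^\infty e^{-2t/T}\sum_{\bx\in\bC_L}\sum_{\by\in O}\big|\langle\delta_{\by},e^{-itH^{(N)}}\delta_{\bx}\rangle\big|^2\,\dd t .
\]
Here we bounded the operator norm on $\cH$ by the Hilbert--Schmidt norm on the full space. We also used that $H^{(N)}$ is real, so that the modulus of the amplitude is even in $t$.

The set $\bC_L$ is covered by the $(2L+1)^d$ translates of $K$ by vectors $y$ with $|y|\le L$. For these $y$, every $\by\in O$ lies in $\cC$ and satisfies $|\by-(y,\dots,y)|\ge L/2$. By stationarity,
\[
\E\|\chi_OG(z)\chi_{\bC_L}\|^2\le CT^2L^d\,(L/2)^{-p}\,\cM_p(T).
\]
Insert this in \eqref{eq:upper} and compare with \eqref{eq:lower}. For $T\ge T_0$ the last term in \eqref{eq:upper} is negligible, and
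\[
\cM_p(T)\ge c\,2^{-p}\,T^{-4}L^{p-41d}\ge c_p\,T^{\frac p{30d}-6}.\qedhere
\]
\end{proof}

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
\emph{Addresses.} Call the vertices and edges of $\tilde\F$ \emph{objects}. The group $\Z_3\times(2\Z)^2$ acts freely on them, with $12M^2$ orbits. To one representative $o$ of each orbit we assign an \emph{address} $\alpha(o)\in(\Gamma\cap\F)^{30}$. We require that all its coordinates lie within distance $\ell$ of $\pi(b(o))$ in $\Gamma$, where $b(o)$ is the base of $o$, and that $\sigma$ does not fix it. We also require that the addresses lie in different orbits of $\Z_3\times\Z^d$.

This can be done one representative at a time. There are at least $\ell^{30}\ge cM^3$ candidates, of which at most $(4\ell+1)^{10}\le CM$ are fixed by $\sigma$. Since $2\ell<M$, each earlier address excludes at most three candidates. The addresses have trivial stabilizers, because a non-zero translation changes the sum of the coordinates.

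Take one copy of $\tilde\F$ for each coset of $(2\Z)^2\times\{0\}$ in $\Z^d$, so that $\Z_3\times\Z^d$ acts freely on the objects of all copies. Extend $\alpha$ equivariantly. Then distinct objects have distinct addresses. The \emph{hub} of $o$ is the point of $\Gamma^J=(\Gamma^{30})^{12}$ whose twelve blocks all equal $\alpha(o)$.

\emph{Half-wires.} Let $o$ be a vertex and $o'$ an edge incident to it. Give this pair the \emph{type} $i\in\{0,1,2,3\}$ of the direction in which $o'$ leaves $o$. Join the hub of $o$ to the hub of $o'$ by moving the blocks one after the other, in the order $3i+1,3i+2,\dots,3i+12$ modulo $12$. Each block moves from $\alpha(o)$ to $\alpha(o')$ along a geodesic in the thirtieth power of the planar part of $\Gamma$ that contains the copy. We choose these geodesics equivariantly. The resulting \emph{half-wire} is itself a geodesic in the $J$-th power of that planar graph, so it has no chords. Let $\cA_0$ be the union of the half-wires of the original copy. The two half-wires ending at an edge form its wire.

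A half-wire over the edge $\{u,v\}$ of $\F$ moves each coordinate by at most $2\ell+\dist(\pi(u),\pi(v))$. This proves 3). For 1) and 2) we must show that there are no unintended coincidences or adjacencies.

Distinct hubs differ in all blocks, so they are not adjacent. At an interior point $\xi$ of a half-wire, at least eleven blocks carry the address of one of its two ends. If $\xi$ is within distance $1$ of the hub of $o$, it follows that $o$ is one of these ends. Then $\xi$ is the neighbour of that hub along the half-wire.

Finally, let $\xi,\xi'$ be interior points of different half-wires, and suppose that they are equal or adjacent. They agree in at least eleven blocks. So in at least nine blocks they carry the same address, and this address belongs to an end of both half-wires. The half-wires thus share an end $o$. They share only one, so these nine blocks equal $\alpha(o)$.

The blocks of $\xi$ that differ from $\alpha(o)$ form a non-empty initial segment of the order in which the blocks move, starting from $o$. This segment has length at most three, and the same holds for $\xi'$. Half-wires with a common end have different types, and for different types the first three blocks, seen from that end, form disjoint sets. Hence $\xi$ and $\xi'$ differ in at least two blocks, which is a contradiction.
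\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wire}]
Let $\xi_0,\dots,\xi_k$ be a wire, starting at the end which carries its base. Let $\varkappa_j\in[\sqrt M,M]$ be the weight \eqref{eq:amp} between $\xi_{j-1}$ and $\xi_j$. Put $\gamma_1=\varkappa_1$ and $\gamma_2=(\sum_{j\ge2}\varkappa_j^{-1})^{-1}$, so that $\sqrt M/k\le\gamma_i\le M$. With $f_j=f(\xi_j)$, define
\begin{align*}
\mathfrak q(f)={}&\sum_{j=1}^k\varkappa_j|f_j-f_{j-1}|^2+\Big(\frac{\gamma_1\gamma_2}\tau-\gamma_1-\gamma_2\Big)|f_1|^2\\
&+\Big(\frac\tau4-\gamma_1+\frac{\tau\gamma_1}{\gamma_2}\Big)|f_0|^2+\Big(\frac\tau4-\gamma_2+\frac{\tau\gamma_2}{\gamma_1}\Big)|f_k|^2 .
\end{align*}
By Lemma~\ref{lem:embed}, the sum of these forms over all wires has the same off-diagonal entries as $-\chi_{\cA}\Delta\chi_{\cA}$. We let $U_0$ be its diagonal. This function is invariant, and $|U_0|\le CM^2$ because $k\le CM$.

Minimize $\mathfrak q$ over the interior values. Minimizing first over $f_2,\dots,f_{k-1}$ replaces the terms with $j\ge2$ by $\gamma_2|f_k-f_1|^2$, and the minimizing values are convex combinations of $f_1$ and $f_k$. The coefficient of $|f_1|^2$ is then $\gamma_1\gamma_2/\tau>0$. The minimum is attained at $f_1=\tau(f_0/\gamma_2+f_k/\gamma_1)$, and it equals
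\[
\frac\tau4\big(|f_0|^2+|f_k|^2\big)-2\tau\Re(\bar f_0f_k).
\]
Every vertex of $\tilde\F$ has degree four. On $\chi_{\cA_0}\cH$, the sum of these minima is therefore the form of $h$. Completing the square gives the factorization in 1), where $\mathcal Ef$ is the minimizer and $B$ is given by $\mathfrak q$ with $f_0=f_k=0$. On the wire,
\begin{equation}\label{eq:ext}
|\mathcal Ef|\le(1+\tau k/\sqrt M)\,(|f_0|+|f_k|).
\end{equation}

To bound $B^{-1}$, let $f_0=f_k=0$. Write $f=f_1\phi+\tilde f$, where $\phi$ vanishes at both ends, equals $1$ at $\xi_1$, and is harmonic for the weights $\varkappa_j$ at the other interior points. Then $0\le\phi\le1$, and
\[
\mathfrak q(f)=\frac{\gamma_1\gamma_2}\tau|f_1|^2+\sum_j\varkappa_j|\tilde f_j-\tilde f_{j-1}|^2\ge\frac{M}{\tau k^3}\|f_1\phi\|^2+\frac{\sqrt M}{k^2}\|\tilde f\|^2 .
\]
On this wire, therefore,
\begin{equation}\label{eq:Binv}
\|B^{-1}\|\le2\tau k^3/M+2k^2/\sqrt M .
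\end{equation}
This completes the proof of 1). With $\tilde{\mathcal E}f=(f,\mathcal Ef)$, the factorization gives
\[
A_0^{-1}=\tilde{\mathcal E}h^{-1}\tilde{\mathcal E}^*+(0\oplus B^{-1}).
\]
Since $\|h^{-1}\|\le C/\tau$ and $k\le CM$, assertion 2) follows from \eqref{eq:ext} and \eqref{eq:Binv}.

For 3), the wires whose interior meets $\cG$ have $k\le C\ell$. On them, \eqref{eq:Binv} is at most $C\ell/\tau$, and $B^{-1}$ commutes with $\varrho\circ b$. Also $\tau k/\sqrt M\le1$, so \eqref{eq:ext} gives $\|e^{\pm c\varrho\circ b}\chi_{\cG}\tilde{\mathcal E}e^{\mp c\varrho}\|\le C\sqrt\ell$. Finally, for a small absolute constant $c$, conjugation by $e^{c\varrho}$ changes $\mathsf h$ by less than half the distance from $1$ to its spectrum. Hence $\|e^{c\varrho}h^{-1}e^{-c\varrho}\|\le C/\tau$. Multiplying these bounds proves 3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ai} M. Aizenman, \emph{Localization at weak disorder: some elementary bounds}, Rev. Math. Phys. \textbf{6} (1994), 1163--1182.

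\bibitem{AG} M. Aizenman and G. M. Graf, \emph{Localization bounds for an electron gas}, J. Phys. A \textbf{31} (1998), 6783--6806.

\bibitem{AM} M. Aizenman and S. Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. \textbf{157} (1993), 245--278.

\bibitem{AW} M. Aizenman and S. Warzel, \emph{Localization bounds for multiparticle systems}, Comm. Math. Phys. \textbf{290} (2009), 903--934.

\bibitem{ASS} J. E. Avron, R. Seiler and B. Simon, \emph{Charge deficiency, charge transport and comparison of dimensions}, Comm. Math. Phys. \textbf{159} (1994), 399--422.

\bibitem{BES} J. Bellissard, A. van Elst and H. Schulz-Baldes, \emph{The noncommutative geometry of the quantum Hall effect}, J. Math. Phys. \textbf{35} (1994), 5373--5451.

\bibitem{CC} J. T. Chalker and P. D. Coddington, \emph{Percolation, quantum tunnelling and the integer Hall effect}, J. Phys. C \textbf{21} (1988), 2665--2679.

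\bibitem{CS} V. Chulaevsky and Y. Suhov, \emph{Multi-particle Anderson localisation: induction on the number of particles}, Math. Phys. Anal. Geom. \textbf{12} (2009), 117--139.

\bibitem{CH1} J.-M. Combes and P. D. Hislop, \emph{Localization for some continuous, random Hamiltonians in $d$-dimensions}, J. Funct. Anal. \textbf{124} (1994), 149--180.

\bibitem{CH2} J.-M. Combes and P. D. Hislop, \emph{Landau Hamiltonians with random potentials: localization and the density of states}, Comm. Math. Phys. \textbf{177} (1996), 603--629.

\bibitem{DHMS} W. De Roeck, F. Huveneers, M. M\"uller and M. Schiulaz, \emph{Absence of many-body mobility edges}, Phys. Rev. B \textbf{93} (2016), 014203.

\bibitem{GK} F. Germinet and A. Klein, \emph{A characterization of the Anderson metal-insulator transport transition}, Duke Math. J. \textbf{124} (2004), 309--350.

\bibitem{GKS} F. Germinet, A. Klein and J. H. Schenker, \emph{Dynamical delocalization in random Landau Hamiltonians}, Ann. of Math. \textbf{166} (2007), 215--244.

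\bibitem{Gr} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{Im} Y. Imry, \emph{Coherent propagation of two interacting particles in a random potential}, Europhys. Lett. \textbf{30} (1995), 405--408.

\bibitem{KKR} J. Kempe, A. Kitaev and O. Regev, \emph{The complexity of the local Hamiltonian problem}, SIAM J. Comput. \textbf{35} (2006), 1070--1097.

\bibitem{Ke} H. Kesten, \emph{Analyticity properties and power law estimates of functions in percolation theory}, J. Stat. Phys. \textbf{25} (1981), 717--756.

\bibitem{KN} A. Klein and S. T. Nguyen, \emph{The bootstrap multiscale analysis for the multi-particle Anderson model}, J. Stat. Phys. \textbf{151} (2013), 938--973.

\bibitem{LSS} F. Leyvraz, C. Schmit and T. H. Seligman, \emph{Anomalous spectral statistics in a symmetrical billiard}, J. Phys. A \textbf{29} (1996), L575--L580.

\bibitem{OAI} OpenAI, \emph{Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three}, preprint (2026), github.com/openai/math.

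\bibitem{Ra} L. Rademaker, \emph{Scaling theory of few-particle delocalization}, arXiv:2107.06364.

\bibitem{Sab} M. Sabri, \emph{Anderson localization for a multi-particle quantum graph}, Rev. Math. Phys. \textbf{26} (2014), 1350020.

\bibitem{She} D. L. Shepelyansky, \emph{Coherent propagation of two interacting particles in a random potential}, Phys. Rev. Lett. \textbf{73} (1994), 2607--2610.

\bibitem{SO} F. Stellin and G. Orso, \emph{Mobility edge of two interacting particles in three-dimensional random potentials}, Phys. Rev. B \textbf{99} (2019), 224209.

\bibitem{TKNN} D. J. Thouless, M. Kohmoto, M. P. Nightingale and M. den Nijs, \emph{Quantized Hall conductance in a two-dimensional periodic potential}, Phys. Rev. Lett. \textbf{49} (1982), 405--408.

\bibitem{Tr} S. A. Trugman, \emph{Localization, percolation, and the quantum Hall effect}, Phys. Rev. B \textbf{27} (1983), 7539--7546.

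\end{thebibliography}
\end{document}
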